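\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Rem}[Theo]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\smod}{\underline{mod}}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\sEnd}{\underline{End}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
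\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}

\title{Stable equivalences of Morita algebras\\ and centralizer matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Xi determined when two centralizer matrix algebras over a field are stably equivalent. These algebras are special Morita algebras, that is, endomorphism algebras of generators over self-injective algebras. We show that the stable equivalences between any two Morita algebras correspond bijectively to those stable equivalences between the self-injective algebras which match the generators. Nodes are allowed, and no equivalence is assumed to be exact or of Morita type. We also describe all Artin algebras stably equivalent to a Morita algebra, and list all algebras stably equivalent to a given centralizer matrix algebra over any field. Finally, we disprove the conjectured extension of the theorem of Li and Xi to principal ideal domains.
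\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Stable equivalence, introduced by Auslander and Reiten \cite{AR}, compares module categories modulo projective modules. Unlike a Morita or derived equivalence, a stable equivalence need not come from bimodules, and complete descriptions of stable equivalence classes are rare. Even the Auslander--Reiten conjecture, that the number of non-projective simple modules is an invariant, is known only in special cases.

For a field $R$ and $c\in M_n(R)$, the \emph{centralizer matrix algebra} $S_n(c,R)$ consists of the matrices commuting with $c$. Li and Xi \cite[Theorem 1.1]{LX} proved that two such algebras are stably equivalent exactly when the matrices are $S$-equivalent, a condition on elementary divisors. They also verified the Auslander--Reiten conjecture when just one of the two algebras is of this form. Singular and derived equivalences of these algebras have since been studied in \cite{CX,HMZZ}.

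The algebra $S_n(c,R)$ is the endomorphism algebra of the generator $R^n$ over the self-injective algebra $R[c]$. In general, $\End_A(M)$ is called a \emph{Morita algebra} if $A$ is self-injective and $M$ is a generator \cite{KY}. Further examples are the Schur algebras $S(n,r)$ with $n\ge r$ and the Auslander algebras of representation-finite self-injective algebras.

\medskip
\textbf{Question.} When are two Morita algebras stably equivalent? Which other algebras are stably equivalent to a Morita algebra, and in particular to $S_n(c,R)$?

\medskip
For stable equivalences \emph{of Morita type}, Liu and Xi \cite{LiuXi} showed how to pass from $A$ to $\End_A(M)$, and Chen, Pan and Xi \cite{CPX} showed how to pass back. For arbitrary stable equivalences between algebras without nodes and simple blocks, Mart\'inez-Villa \cite{MV2} obtained a stable equivalence of the Frobenius parts; see also \cite{XZ}. We answer the first question for arbitrary stable equivalences of Artin algebras. The notation in part (2) is explained in Section \ref{notation}.

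\begin{Theo}\label{main1}
$(1)$ Let $A$ and $B$ be self-injective Artin algebras with generators $M$ and $N$. Then $\End_A(M)$ and $\End_B(N)$ are stably equivalent if and only if there is an equivalence
$$G:\smod A\to\smod B\quad\text{with}\quad G(\add M)=\add N .$$
More precisely, each such $G$ lifts to an equivalence $\widetilde G:\smod\End_A(M)\to\smod\End_B(N)$, and $G\mapsto\widetilde G$ is a bijection on isomorphism classes of equivalences.

$(2)$ More generally, let $\Lambda$ and $\Gamma$ have faithful Frobenius parts $A$ and $B$. Then $\Lambda$ and $\Gamma$ are stably equivalent if and only if there are equivalences $G:\smod A\to\smod B$ and $H:\cP_\Lambda\to\cP_\Gamma$ with $G\ep_\Lambda\simeq\ep_\Gamma H$.
\end{Theo}

For the second question we need a small family of Nakayama algebras. A \emph{chain algebra} is a connected, non-simple Nakayama algebra whose indecomposable projective modules have length at most $3$, those of length $3$ having projective radical. Each isomorphism class of indecomposable projective-injective modules $Q$ contributes a \emph{link}, namely the pair $(\End(\tp Q),\ell(Q)-1)$, where $\ell$ denotes length.

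\begin{Theo}\label{main2}
Let $\Gamma$ be any Artin algebra stably equivalent to a Morita algebra $\End_A(M)$. Then each block of $\Gamma$ is a Morita algebra or a chain algebra. If $A$ has no block of Loewy length $2$, then $\Gamma$ is a Morita algebra.
\end{Theo}

Every chain algebra is stably equivalent to an explicit Morita algebra (Lemma \ref{chain}). So the two theorems describe the whole stable equivalence class of $\End_A(M)$ in terms of $\smod A$ and $M$.

For $S_n(c,R)$ the description can be made explicit. Let $f_1^{n_1},\dots,f_s^{n_s}$ be the primary factors of the minimal polynomial of $c$ that have exponent $n_i\ge2$. Put $K_i=R[x]/(f_i)$, $U_i=R[x]/(f_i^{n_i})$ and
$$P_i=\{a\mid f_i^a\text{ is an elementary divisor of }c\},\qquad P_i^\vee=\{n_i\}\cup\{n_i-a\mid a\in P_i,\ a<n_i\}.$$

\begin{Theo}\label{main3}
Let $R$ be a field. A finite-dimensional $R$-algebra is stably equivalent to $S_n(c,R)$ if and only if it is Morita equivalent to
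$$\Gamma_0\times\Gamma_1\times\prod_{n_i\ge3}\End_{V_i}\Big(\bigoplus_{a\in Q_i}V_i/\rad^aV_i\Big),$$
where

$(1)$ $\Gamma_0$ is semisimple;

$(2)$ $\Gamma_1$ is a product of chain algebras whose links, counted with multiplicity, are the pairs $(K_i,|P_i|)$ with $n_i=2$;

$(3)$ $Q_i=P_i$ or $Q_i=P_i^\vee$;

$(4)$ $V_i=U_i$, except that if $n_i=3$ and $f_i$ is inseparable, then $V_i$ may be any local uniserial $R$-algebra of length $3$ whose radical $J$ satisfies $V_i/J\simeq K_i$ and $[V_i,J]\subseteq J^2$.
\end{Theo}

Both parts of \cite[Theorem 1.1]{LX} follow from this list, and the exception in (4) does occur (Remark \ref{recover}). Over algebraically closed fields, Chen and Xing \cite{ChX} recently obtained a description of this kind for quadratic monomial algebras, a class that contains the basic chain algebras.

The proofs rest on a description of $\smod\End_A(M)$ by diagrams $M_1\to I\to M_0$ in $\smod A$ with $M_0,M_1\in\add M$. It uses only the additive structure of $\smod A$, which is why every $G$ lifts. Conversely, $\smod A$ can be recognized inside the category of diagrams by a property of representable functors. For a related transfer of additive stable equivalences, to monomorphism categories, see \cite{GKKP}.

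The bijection in Theorem \ref{main1} extends the lifting theorem for representation-finite self-injective algebras \cite{As,LL} to their Morita algebras.

\begin{Koro}\label{lift}
Over an algebraically closed field, let $A$ be a representation-finite self-injective algebra whose blocks have Loewy length at least $3$, and let $M$ be a generator. Then every stable equivalence between $\End_A(M)$ and an algebra without simple blocks is of Morita type and lifts to a derived equivalence.
\end{Koro}

It is natural to ask whether stable equivalences also lift to endomorphism algebras of generator-cogenerators when $A$ is not self-injective. They do not, even in the absence of nodes (Proposition \ref{sharp}).

Finally, \cite[Problem 1]{LX} conjectures that $S$-equivalence governs stable equivalence over any principal ideal domain. Here too we take stable categories of finitely generated modules and $R$-linear equivalences.

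\begin{Theo}\label{pid}
Let $R$ be a principal ideal domain which is not a field, and let $\Lambda,\Gamma$ be $R$-algebras that are free of finite rank over $R$. If $\Lambda$ and $\Gamma$ are stably equivalent, then $\Lambda/r\Lambda$ and $\Gamma/r\Gamma$ are Morita equivalent for all $0\ne r\in R$. In particular, two nilpotent Jordan matrices over $R$ have stably equivalent centralizers if and only if they have the same set of block sizes.
\end{Theo}

So the conjecture fails over every such $R$, already for the $S$-equivalent matrices $J_3(0)\oplus J_1(0)$ and $J_3(0)\oplus J_2(0)$.

Section \ref{prel} collects invariants of stable equivalences and facts on Nakayama algebras. Section \ref{model} introduces the category of diagrams. Section \ref{proofs} contains the proofs of the above results, the counterexample and two open problems.

\section{Preliminaries}\label{prel}

In this section we fix notation and prepare the lemmas needed later.

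\subsection{Definitions and notation}\label{notation}

Except in Section \ref{pidsec}, algebras are Artin algebras over a commutative Artin ring $R$. Functors are $R$-linear, modules are finitely generated right modules, and maps are composed from right to left. We write $D$ for the duality, $\nu$ for the Nakayama functor and $\tau$ for the Auslander--Reiten translation. The projective cover, injective envelope and syzygy of $X$ are $P(X)$, $I(X)$ and $\Omega X$. When these operations are applied to an object of the stable category $\smod\Lambda$, we represent it by a module without projective summands. We use \cite{ARS} for Auslander--Reiten theory, together with three elementary facts.

\begin{itemize}
\item[(F1)] A map to $Z$ that factors through a projective module lifts along every epimorphism onto $Z$. Hence the kernel of an epimorphism is a weak kernel of it in $\smod\Lambda$.
\item[(F2)] A non-zero epimorphism starting at a module without projective summands is non-zero in $\smod\Lambda$. So is an irreducible map between non-projective indecomposable modules.
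\item[(F3)] Let $d:P_1\to P_0$ and $d':P_1'\to P_0'$ be maps of projective modules, and let $f_0d=d'f_1$. The induced map of cokernels is zero in $\smod\Lambda$ if and only if $f_0d=d'hd$ for some $h:P_0\to P_1'$.
\end{itemize}

For (F3), note that the induced map lifts to $P_0'$ exactly when some $f_0-d'h$ vanishes on the image of $d$.

We say that $\Lambda$ \emph{has a faithful Frobenius part} if $I(\Lambda)$ is projective and $\nu$ permutes the indecomposable projective-injective modules. In the language of \cite{FHK}, $\Lambda$ has positive $\nu$-dominant dimension. Choose an idempotent $e$ such that $\add e\Lambda=\add D(\Lambda e)$ is the category of projective-injective modules. The Frobenius part $A=e\Lambda e$ is then self-injective. Let $\cP_\Lambda\simeq\proj(\Lambda/\Lambda e\Lambda)$ be the quotient of $\proj\Lambda$ by the maps factoring through $\add e\Lambda$. The functor $P\mapsto Pe$ induces a functor
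$$\ep_\Lambda:\cP_\Lambda\longrightarrow\smod A .$$

\begin{Lem}\label{frob}
Suppose that $\Lambda$ has a faithful Frobenius part, and let $P,P'$ be projective.

$(1)$ The map $\Hom_\Lambda(P,P')\to\Hom_A(Pe,P'e)$ is injective. Every map $Pe\to P'e$ that factors through a projective module comes from a map that factors through $\add e\Lambda$.

$(2)$ The functor $\ep_\Lambda$ is faithful. If it is full, then $\Lambda\simeq\End_A(\Lambda e)$ is a Morita algebra.
\end{Lem}

\begin{proof}
We have $\Hom_\Lambda(e\Lambda,P)=Pe$ and $\Hom_\Lambda(P,D(\Lambda e))=D(Pe)=\Hom_A(Pe,DA)$. So the map in (1) is bijective if $P$ or $P'$ is injective. Since every $P'$ embeds in a projective-injective module, (1) follows. Part (2) follows from (1).
\end{proof}

Conversely, a Morita algebra $\Lambda=\End_A(M)$ has a faithful Frobenius part. Its projective-injective modules are the modules $\Hom_A(M,P)$ with $P$ projective, and $\ep_\Lambda$ is identified with the inclusion $\add M\subseteq\smod A$.

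\subsection{Invariants of stable equivalences}

Here $\Lambda$ is arbitrary. Let $\cU(\Lambda)$ be the class of objects $X$ of $\smod\Lambda$ with the following property:
\begin{quote}
if $f:Y\to Z$ and $g:Y\to X$ are morphisms such that $fw=0$ implies $gw=0$ for every morphism $w$ ending at $Y$, then $g$ factors through $f$.
\end{quote}
Let $\cV(\Lambda)$ be defined by the dual property. Every stable equivalence preserves both classes. The property says that $\sHom(-,X)$ is injective among finitely presented functors. The next two lemmas belong to the functorial methods of \cite{AR} and \cite{MV2}. We give proofs, since we must allow nodes.

\begin{Lem}\label{UV}
Let $X$ have no projective summands, and let $P_1\to P\xrightarrow{\pi}X\to0$ be a minimal projective presentation.

$(1)$ $X\in\cU(\Lambda)$ if and only if $P$ is injective.

$(2)$ $X\in\cV(\Lambda)$ if and only if $\nu P_1$ is projective.

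$(3)$ If there is a monomorphism $X\to Y$ in $\smod\Lambda$, then $\Omega X$ is a direct summand of $\Omega Y$.
\end{Lem}

\begin{proof}
(1) Let $P$ be injective, and let $f,g$ be as in the definition. We may assume that $f$ is surjective, with kernel $K$. Then $g|_K$ lifts to $P$, and the lift extends to a map $t:Y\to P$. Now $g-\pi t$ factors through $f$.

Conversely, let $X\in\cU(\Lambda)$. Let $j:P\to E$ be an injective envelope, $q:E\to E/\Omega X$ the projection, and $u:X\to E/\Omega X$ the inclusion. If $uw$ factors through a projective module, then it lifts to $E$ and the lift lands in $P$. Thus $u$ is a monomorphism in $\smod\Lambda$, and so it has a left inverse there. As $X$ has no projective summands, there is a module map $r$ with $ru=1$.

Put $g=rq$, so that $gj=\pi$. By (F1), $j$ is a weak kernel of $f:E\to E/P$. Hence $g=g'f+\pi t$ for some $g'$ and some $t:E\to P$. Then $\pi=\pi tj$, so $tj$ is invertible and $P$ is injective.

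(2) The transpose is a duality of stable categories, and $\Hom_\Lambda(P_1,\Lambda)$ is the projective cover of $\operatorname{Tr}X$. Apply (1).

(3) Let $K$ be the pullback of $X\to Y\leftarrow P(Y)$. The map $K\to X$ is surjective with kernel $\Omega Y$, and it is zero in $\smod\Lambda$. So there are maps $P\to K\to P$ over $X$. Their composite is invertible. Restrict to the kernels.
\end{proof}

Let $0\to\tau Z\to E\to Z\to0$ be an almost split sequence. We say that $Z$ has \emph{type} $0$ if $E$ is projective, \emph{type} $1$ if $\tau Z$ is projective and $E$ is not, and \emph{type} $2$ if neither is projective.

\begin{Lem}\label{types}
Let $F$ be a stable equivalence.

$(1)$ $F$ preserves types, and $F(\tau Z)\simeq\tau(FZ)$ if $Z$ has type $2$.

$(2)$ If $X\in\cU(\Lambda)$, then $F(\tau^{-1}\Omega X)\simeq\tau^{-1}\Omega(FX)$.

$(3)$ If $Z$ has type $0$, then $S=\tau Z$ is simple, and every radical map from $P(S)$ to a projective module vanishes on $\rad P(S)$.
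\end{Lem}

\begin{proof}
(1) The morphism $E\to Z$ is minimal right almost split in $\smod\Lambda$, with weak kernel $\tau Z\to E$. Type $0$ means that $E=0$ in $\smod\Lambda$. By (F2), type $2$ means that $E\to Z$ is not a monomorphism there. In the latter case, an indecomposable weak kernel is unique up to isomorphism.

(2) As $P(X)$ is injective, $\sHom(-,X)\simeq\Ext^1(-,\Omega X)\simeq D\sHom(\tau^{-1}\Omega X,-)$. The same holds for $FX$. Apply Yoneda's lemma.

(3) By \cite[Section V.3]{ARS}, or \cite[Lemma 1]{MV1}, $S$ is simple and is not a composition factor of $\rad Q/\soc Q$ for any non-simple indecomposable projective $Q$. So a radical map $P(S)\to Q$ has its image in $\soc Q$.
\end{proof}

\subsection{Blocks of Nakayama type}

\begin{Lem}\label{blocks}
Let $B$ be a connected, non-simple self-injective algebra. If some indecomposable projective module has length $2$, then $B$ has Loewy length $2$. Otherwise $\smod B$ is connected and has at least two indecomposable objects.
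\end{Lem}

\begin{proof}
If $P$ has length $2$, then $S=\tp P$ has type $0$. Since $\tau$ and $\Omega$ are stable equivalences, Lemma \ref{types} shows that $\Omega^jS$ is simple for all $j\in\mathbb Z$. The projective covers of these modules have length $2$ and form a block.

Otherwise, for simple modules with $\Ext^1(S,T)\ne0$, a non-split extension $X$ is not projective, and the maps $T\to X$ and $X\to S$ are non-zero in $\smod B$. By (F2), every indecomposable object has a non-zero morphism to a simple module. Hence $\smod B$ is connected.
\end{proof}

\begin{Lem}\label{chain}
$(1)$ The stable category of a chain algebra is a product with one factor for each link $(\Delta,l)$. Let $Q$ be the corresponding module. If $l=1$, the factor is $\add(\tp Q)\simeq\md\Delta$. If $l=2$, its indecomposable objects are
$$\rad Q/\soc Q\longrightarrow Q/\soc Q\longrightarrow\tp Q,$$
and it is equivalent to the module category of the $2\times2$ triangular matrix algebra over $\Delta$. In this case $Q/\soc Q$ is injective and has type $1$.

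$(2)$ If $A$ is connected and self-injective of Loewy length $2$, then $\End_A(M)$ is a chain algebra for every generator $M$.

$(3)$ A chain algebra is stably equivalent to the product, over its links $(\Delta,l)$, of the Morita algebras $\End_{\Delta[t]/(t^2)}\big(\Delta[t]/(t^2)\oplus\Delta^{l-1}\big)$.
\end{Lem}

\begin{proof}
(1) A non-simple, non-injective indecomposable projective module is the radical of its injective envelope, which is projective of length $3$. So the non-projective indecomposable modules are the non-zero subquotients of the modules $X=Q/\soc Q$. The composition factors of $X$ have projective covers $Q$ and, if $l=2$, $\rad Q$. Hence they are distinct, and different links have no such factor in common.

Let $l=2$. Then $X$ is injective, since otherwise it would be the non-projective radical of a module of length $3$. It follows that $\End(\soc X)\simeq\End(X)\simeq\End(\tp X)=\Delta$. The two displayed maps do not factor through projective modules, and this gives the description of the factor. The almost split sequence $0\to\rad Q\to Q\oplus\rad Q/\soc Q\to X\to0$ shows that $X$ has type $1$.

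(2) An indecomposable $A$-module is either a simple module $S$ or a projective module $P$ of length $2$. For $S\in\add M$, the module $\Hom_A(M,S)$ has length $2$. The radical of $\Hom_A(M,P)$ is $\Hom_A(M,\soc P)$. It is projective of length $2$ if $\soc P\in\add M$, and simple otherwise. The same applies to left modules.

(3) The given algebra has the single link $(\Delta,l)$. Apply (1).
\end{proof}

For commutative $B$, the criterion in the next lemma is due to Fuller, Haack and Hullinger \cite{FHH}, who also treat non-commutative uniserial rings. We prove the form that we need.

\begin{Lem}\label{uni}
Let $U$ be a commutative local uniserial algebra of length $m\ge3$, and put $h=\lfloor m/2\rfloor$. A basic connected self-injective algebra $B$ with radical $J$ is stably equivalent to $U$ if and only if $B$ is local uniserial of length $m$,
$$B/J^h\simeq U/\rad^hU\quad\text{and}\quad[B,J]\subseteq J^{m-h}.$$
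The permutations that stable equivalences induce on the lengths of indecomposable modules are then exactly $a\mapsto a$ and $a\mapsto m-a$.
\end{Lem}

\begin{proof}
First let $B$ be any local uniserial algebra of length $m$, with $J=\pi B=B\pi$. Put $M_a=B/J^a$ for $0<a<m$, and write $z_+=\max(z,0)$. Homomorphisms are left multiplications, and
$$\sHom(M_a,M_b)=J^{(b-a)_+}/J^{\min(b,m-a)}.$$
This has length $l(a,b)=\min(a,b,m-a,m-b)$, and $1\le l(a,b)\le h$. The irreducible morphisms of $\smod B$ join $M_a$ and $M_{a+1}$, and $\Omega M_a=M_{m-a}$. This proves the last assertion.

Suppose that $[B,J]\subseteq J^{m-h}$. Write morphisms $M_a\to M_b$ as $x\pi^{(b-a)_+}$ with $x\in B/J^{l(a,b)}$. With $k=(c-b)_++(b-a)_+-(c-a)_+$, we have
$$y\pi^{(c-b)_+}\cdot x\pi^{(b-a)_+}\equiv(yx\pi^k)\,\pi^{(c-a)_+}\pmod{J^{(c-a)_++k+m-h-1}}.$$
The error vanishes in $\sHom(M_a,M_c)$ if $k+m-h-1\ge l(a,c)$. This inequality fails only when $m$ is even and $a=b=c=h$, and then there is no error. So $\smod B$ depends only on $m$, the algebra $B/J^h$ and the image of $\pi$ in it. This proves sufficiency.

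Conversely, let $B$ be stably equivalent to $U$. Any two indecomposable objects of $\smod U$ have a non-zero morphism between them, so $B$ has just one simple module $S$. Morphism spaces between indecomposable objects of $\smod U$ are cyclic over $U$. So $\Ext^1_B(S,S)=\sHom(\Omega S,S)$ is cyclic over $\End(S)$. Thus $J/J^2$ is simple on the right and, by comparing lengths over $R$, on the left. Hence $B$ is uniserial, and counting indecomposable modules shows that its length is $m$.

After composing with $\Omega$ if necessary, the equivalence preserves lengths. Then $B/J^h=\sEnd(M_h)\simeq U/\rad^hU$. For even $m$ this implies the commutator condition. For odd $m$, consider the $\sEnd(M_h)$-bimodule
$$\sHom(M_{h+1},M_h)\otimes_{\sEnd(M_{h+1})}\sHom(M_h,M_{h+1})\simeq J/J^{h+1}.$$
Its left and right actions agree, because they do for $U$. Thus $[B,J]\subseteq J^{h+1}=J^{m-h}$.
\end{proof}

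\section{A description of stable module categories by diagrams}\label{model}

In this section we express $\smod\Lambda$ in terms of the functor $\ep_\Lambda$.

\begin{Def}
Let $\ep:\cP\to\cC$ be a faithful functor of additive categories. An object $X$ of the category $\cT(\ep)$ consists of objects $P_1,P_0$ of $\cP$ and a diagram
$$\ep P_1\xrightarrow{\ p\ }I\xrightarrow{\ i\ }\ep P_0$$
in $\cC$ with $ip\in\ep\Hom(P_1,P_0)$. We put $|X|=I$. A morphism $X\to X'$ is represented by a morphism $f:I\to I'$ such that
$$fp=p'\ep(f_1)\quad\text{and}\quad i'f=\ep(f_0)i$$
for some $f_1:P_1\to P_1'$ and $f_0:P_0\to P_0'$. It is zero if and only if $f=p'\ep(h)i$ for some $h:P_0\to P_1'$.
\end{Def}

The maps $p'\ep(h)i$ satisfy both conditions and form an ideal, so $\cT(\ep)$ is an additive category. Let $\cU$ and $\cV$ be the full subcategories of objects with $P_0=0$ and with $P_1=0$, respectively. We identify $\cU\cap\cV$ with $\cC$.

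\begin{Prop}\label{equiv}
If $\Lambda$ has a faithful Frobenius part, then $\smod\Lambda\simeq\cT(\ep_\Lambda)$. Up to isomorphism of objects, the classes $\cU(\Lambda)$, $\cV(\Lambda)$ and $\cU(\Lambda)\cap\cV(\Lambda)$ correspond to $\cU$, $\cV$ and $\cC=\smod A$.
\end{Prop}

\begin{proof}
Let $\mathcal H$ be the category whose objects are the maps $d:P_1\to P_0$ in $\proj\Lambda$ and whose morphisms are commutative squares $(f_1,f_0)$. The cokernel functor $\mathcal H\to\smod\Lambda$ is full and dense, and (F3) describes its kernel. Factor the $A$-linear map $de$ as
$$P_1e\xrightarrow{\ p\ }I\xrightarrow{\ i\ }P_0e$$
with $p$ surjective and $i$ injective. A square induces a map $f:I\to I'$. This defines a functor $\Phi:\mathcal H\to\cT(\ep_\Lambda)$. We show that $\Phi$ is dense and full and has the same kernel. Recall that projective and injective $A$-modules coincide.

\emph{Density.} Represent an object of $\cT(\ep_\Lambda)$ by module maps $p$ and $i$. By adding modules in $\add e\Lambda$ to $P_1$ and $P_0$, we may make $p$ surjective and $i$ injective. This does not change the object up to isomorphism. By Lemma \ref{frob}(1), $ip=de$ for some $d$.

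\emph{Fullness.} Let a module map $f:I\to I'$ represent a morphism $\Phi d\to\Phi d'$. Then $fp-p'(f_1e)$ factors through a projective module for some $f_1$. As $p'$ is surjective, this difference equals $p'w$ for a map $w$ that factors through a projective module. By Lemma \ref{frob}(1) we can absorb $w$ into $f_1$, so that $fp=p'(f_1e)$. Dually, we can arrange that $i'f=(f_0e)i$. Then $(f_0d)e=i'fp=(d'f_1)e$, and so $f_0d=d'f_1$.

\emph{Kernel.} A map $I\to I'$ that factors through a projective-injective module $E$ has the form $p'wi$, where $w:P_0e\to P_1'e$ factors through $E$. Indeed, extend $I\to E$ along $i$ and lift $E\to I'$ along $p'$. By Lemma \ref{frob}(1), it follows that $\Phi(f_1,f_0)=0$ if and only if $f=p'(he)i$ holds in $\md A$ for some $h:P_0\to P_1'$. Since $p$ is surjective and $i'$ is injective, this is equivalent to $i'fp=i'p'(he)ip$, that is, to $f_0d=d'hd$.

Finally, $\nu P_1$ is projective if and only if $P_1$ is injective. So the last assertion follows from Lemma \ref{UV}, applied to minimal presentations.
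\end{proof}

For $X\in\cT(\ep)$, put $X_v=(0\to I\to\ep P_0)\in\cV$ and $X^u=(\ep P_1\to I\to0)\in\cU$. The identity of $I$ gives morphisms
$$X_v\xrightarrow{\ v_X\ }X\xrightarrow{\ u_X\ }X^u .$$

\begin{Lem}\label{approx}
$(1)$ $v_X$ is an epimorphism, and every morphism from an object of $\cV$ to $X$ factors through $v_X$. Dually, $u_X$ is a monomorphism, and every morphism from $X$ to an object of $\cU$ factors through $u_X$.

$(2)$ If $a:X_v\to X'$ and $b:X\to X'^u$ satisfy $u_{X'}a=bv_X$, then $a=fv_X$ for a unique $f:X\to X'$.

$(3)$ Every morphism $V\to U$ with $V\in\cV$ and $U\in\cU$ factors as $V\to|V|\to|U|\to U$.

$(4)$ The functor $|-|:\cU\to\cC$ is faithful and right adjoint to the inclusion, with counit $v$.
\end{Lem}

\begin{proof}
The maps declared to be zero are the same for $X\to X'$, $X_v\to X'$, $X\to X'^u$ and $X_v\to X'^u$. A morphism starting in $\cV$ is subject only to the condition on $i'f$, and a morphism ending in $\cU$ only to the condition on $fp$. This gives (1) and (3). In (2), representatives of $a$ and $b$ differ by some $p'\ep(h)i$. So the representative of $a$ satisfies both conditions. For (4), note that no non-zero map is declared to be zero when $P_0=0$.
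\end{proof}

\section{Stable equivalences of Morita algebras}\label{proofs}

We now prove the results stated in the introduction.

\subsection{Lifting and restricting equivalences: Proof of Theorem \ref{main1}}

We identify the stable categories with $\cT(\ep)$ and $\cT(\ep')$, where $\ep=\ep_\Lambda$ and $\ep'=\ep_\Gamma$, and begin with part (2).

Equivalences $G$ and $H$, together with an isomorphism $G\ep\simeq\ep'H$, give an equivalence $\cT(\ep)\to\cT(\ep')$: apply $G$ to diagrams.

Conversely, let $F:\cT(\ep)\to\cT(\ep')$ be an equivalence. By Proposition \ref{equiv}, after replacing $F$ by an isomorphic functor, it restricts to equivalences between the subcategories $\cU$, $\cV$ and $\cC$ of the two sides. Let $G$ be its restriction to $\cC$. By uniqueness of adjoints,
\begin{equation}\label{adj}
|Fv_X|:G|X|\longrightarrow|FX|\quad\text{is a natural isomorphism for }X\in\cU.
\end{equation}

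We recover $\cP_\Lambda$ from $\cU$. Call $f:X\to X'$ in $\cU$ \emph{strict} if, for all $Y\in\cU$ and $g:|X'|\to|Y|$, the map $g$ is a morphism $X'\to Y$ whenever $gf$ is a morphism $X\to Y$. By \eqref{adj}, $F$ preserves and reflects strictness. Moreover, $f$ is strict if and only if $p'=fp\,\ep(h)$ for some $h$. This condition is clearly sufficient. For its necessity, take $Y=(\ep P_1\xrightarrow{fp}I'\to0)$ and $g=1$.

For $P\in\cP_\Lambda$, put $\widehat P=(\ep P\xrightarrow{1}\ep P\to0)$. The functor $P\mapsto\widehat P$ is fully faithful. By the criterion just given, every strict morphism ending at $\widehat P$ is a split epimorphism, and $p:\widehat{P_1}\to X$ is strict for every $X\in\cU$. Idempotents split in $\cP_\Lambda$. So the objects $\widehat P$ are, up to isomorphism, exactly those objects of $\cU$ for which every strict morphism ending at them splits. Hence there is an equivalence $H:\cP_\Lambda\to\cP_\Gamma$ with $F\widehat P\simeq\widehat{HP}$, naturally in $P$. Applying $|-|$ and \eqref{adj} gives $G\ep\simeq\ep'H$. This proves (2).

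In part (1), $\ep$ and $\ep'$ are the inclusions of $\add M$ and $\add N$. So $H$ exists exactly when $G(\add M)=\add N$. Let $\widetilde G$ be the equivalence obtained by applying $G$ to diagrams. It restricts to $G$, and isomorphic functors $G$ have isomorphic lifts. It remains to show that an auto-equivalence $F$ of $\cT(\ep)$ is isomorphic to the identity if there is an isomorphism $\eta:1\to F$ on $\cC$.

\smallskip
\emph{Step 1: $\eta$ extends to $\cU$ and to $\cV$.} For $X\in\cU$, put $\eta_X=|Fv_X|\,\eta_{|X|}:|X|\to|FX|$. This is a natural isomorphism in $\cC$. Let $p$ and $p^F$ be the structure maps of $X$ and $FX$. For $Y\in\cC$, the morphisms $X\to Y$ are the maps $g:|X|\to Y$ with $gp=0$. As $F$ is fully faithful, it follows that $p^F$ and $\eta_Xp$ are annihilated by the same maps $|FX|\to Y$.

In the triangulated category $\cC$, every morphism is a weak kernel. So $p^F$ and $\eta_Xp$ factor through each other. Since $\ep$ is full, $\eta_X$ is an isomorphism $X\to FX$ in $\cU$. The argument for $\cV$ is dual. By Lemma \ref{approx}(3), $\eta$ is also natural for morphisms from $\cV$ to $\cU$.

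\smallskip
\emph{Step 2: $\eta$ extends to $\cT(\ep)$.} Let $X$ be arbitrary, and put $a=F(v_X)\eta_{X_v}:X_v\to FX$. Every morphism from $FX$ to an object of $\cU$ factors through $F(u_X)$. So $u_{FX}=b'F(u_X)$ for some $b'$, and
$$u_{FX}\,a=b'F(u_Xv_X)\eta_{X_v}=(b'\eta_{X^u}u_X)\,v_X .$$
By Lemma \ref{approx}(2), there is a unique $\eta_X:X\to FX$ with $\eta_Xv_X=F(v_X)\eta_{X_v}$. It is an epimorphism, and it agrees with the earlier one for $X\in\cV$. Given $f:X\to X'$, write $fv_X=v_{X'}f_v$. Then
$$F(f)\eta_Xv_X=F(v_{X'})F(f_v)\eta_{X_v}=F(v_{X'})\eta_{X'_v}f_v=\eta_{X'}fv_X .$$
As $v_X$ is an epimorphism, $\eta$ is natural.

The same construction for a quasi-inverse of $F$, followed by $F$, gives an epimorphism $\zeta_X:FX\to X$. An endomorphism that is an epimorphism is invertible, because endomorphism rings have finite length over $R$. Thus $\zeta_X\eta_X$ and $\eta_X\zeta_X$ are invertible, and so is $\eta_X$. \qed

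\subsection{Algebras stably equivalent to Morita algebras: Proof of Theorem \ref{main2}}\label{closure}

Let $\Lambda=\End_A(M)$, and let $F:\smod\Gamma\to\smod\Lambda$ be an equivalence. We may assume that $\Gamma$ has no simple blocks.

\smallskip
\emph{Step 1: $I(\Gamma)$ is projective.} Let $S$ be a non-projective simple $\Gamma$-module. By Proposition \ref{equiv} and Lemma \ref{approx}(1), there is a monomorphism $S\to Y$ in $\smod\Gamma$ with $Y\in\cU(\Gamma)$. By Lemma \ref{UV}, $\rad P(S)$ embeds in the projective-injective module $P(Y)$. So $I(P(S))=I(\rad P(S))$ is projective. A simple projective module is not injective, so it is a direct summand of $\rad P(S)$ for some such $S$. Its injective envelope is therefore projective too.

\smallskip
\emph{Step 2: Let $Q$ be an indecomposable projective-injective $\Gamma$-module with socle $S$. Then $Z=\tau^{-1}S$ has type $0$ or $2$, and $P(S)$ is injective or simple.}

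Put $X=Q/S$. By Lemma \ref{UV}, $X\in\cU(\Gamma)\cap\cV(\Gamma)$. So both terms of a minimal projective presentation of $FX$ are injective. By Lemma \ref{types}(2), $S':=\tau(FZ)\simeq\Omega(FX)$. The module $S'$ is not injective, but $P(S')$ is. Thus $S'$ is non-projective and belongs to $\cU(\Lambda)$. In particular, $FZ$ and $Z$ do not have type $1$.

If the type is $2$, then $FS\simeq S'$. So $S\in\cU(\Gamma)$, and $P(S)$ is injective. If the type is $0$ and $P(S)$ is not injective, then $P(S)\to I(P(S))$ is a radical map to a projective module. By Lemma \ref{types}(3), $P(S)$ is simple.

\smallskip
\emph{Step 3: Suppose that $Z$ has type $0$ in Step 2. Then $A$ has a block of Loewy length $2$, and $Q$ is uniserial of length $2$ or $3$. If the length is $3$, then $\rad Q$ is projective and $X$ is injective. Moreover, $\tp Q$ is injective or $\tau^{-1}(\tp Q)$ has type $0$.}

By Lemma \ref{types}, $S'$ is simple. So $FX=Q'/S'$, where $Q'=I(S')$ is projective. Write $P(S')=\Hom_A(M,P)$ with $P$ an indecomposable projective $A$-module. It is not simple, since $S'$ is not projective. By Lemma \ref{types}(3), the composite of the radical maps
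$$P(\rad P)\longrightarrow P\longrightarrow I(P/\soc P)$$
is zero. So $P$ has length $2$. By Lemmas \ref{blocks} and \ref{chain}(2), $P$ lies in a block of Loewy length $2$, and $Q'$ lies in a block of $\Lambda$ that is a chain algebra. We now use Lemma \ref{chain}(1).

If $\ell(Q')=2$, then $FX$ has no non-zero morphism to any other indecomposable object. By (F2), $X$ is simple.

If $\ell(Q')=3$, then $FX$, and hence $X$, has type $1$. The almost split sequence
$$0\to\rad Q\to Q\oplus\rad Q/S\to X\to0$$
shows that $\rad Q$ is projective and that $X$ is not simple. By (F2), $F$ sends every proper non-zero quotient of $X$ to $\tp Q'$. So all these quotients are isomorphic to $\tp X$, and $X$ is uniserial of length $2$. Suppose that $X$ is not injective. Then $\tau^{-1}X$ has type $2$, because the stably non-zero map $X\to\tp X$ factors through the middle term of the almost split sequence starting at $X$. Hence $FX\simeq\tau F(\tau^{-1}X)$. This is impossible, as $FX$ is injective.

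In both cases $F(\tp Q)\simeq\tp Q'$, and no non-zero radical morphism of $\smod\Lambda$ starts at $\tp Q'$. By (F2), there is no irreducible map from $\tp Q$ to a non-projective indecomposable module. This proves the last claim.

\smallskip
\emph{Step 4: A block of $\Gamma$ with a simple projective module $S_0$ is a chain algebra.} By Steps 1 and 2, $Q_1=I(S_0)$ is projective and $\tau^{-1}S_0$ has type $0$. Put $S_1=\tp Q_1$. If $S_1$ is not injective, then by Step 3 it embeds in a projective module and $\tau^{-1}S_1$ has type $0$. So $Q_2=I(S_1)$ is projective, and we can continue.

For $j\ge1$, the module $S_j$ is not projective and determines $S_{j-1}=\soc P(S_j)$. So the $S_j$ are pairwise non-isomorphic, and the process ends with an injective module $S_r$.

Consider the composition factors of $Q_1,\dots,Q_r$. Their projective covers are $S_0$, the $Q_j$, and the modules $\rad Q_j$ with $\ell(Q_j)=3$. Their injective envelopes are $S_r$, the $Q_j$, and the modules $Q_j/\soc Q_j$ with $\ell(Q_j)=3$. All these modules are uniserial and have no further composition factors. So they are the indecomposable projective and injective modules of a block, and this block is a chain algebra. By Step 3, such a block occurs only if $A$ has a block of Loewy length $2$.

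\smallskip
\emph{Step 5: The other blocks are Morita algebras.} In a block without simple projective modules, Step 2 shows that $\nu^{-1}Q=P(\soc Q)$ is injective for each indecomposable projective-injective $Q$. By Step 1, the block has a faithful Frobenius part.

Replace each block from Step 4 by a stably equivalent Morita algebra, using Lemma \ref{chain}(3). The resulting algebra $\Gamma'$ has a faithful Frobenius part and is stably equivalent to $\Lambda$. As $\ep_\Lambda$ is full, so is $\ep_{\Gamma'}$, by Theorem \ref{main1}(2). By Lemma \ref{frob}(2), all blocks of $\Gamma'$ are Morita algebras. \qed

\subsection{Centralizer matrix algebras: Proof of Theorem \ref{main3}}

The non-simple blocks of $S_n(c,R)\simeq\End_{R[c]}(R^n)$ are Morita equivalent to the algebras
$$\End_{U_i}\Big(\bigoplus_{a\in P_i}U_i/\rad^aU_i\Big).$$
For $n_i=2$, this is a chain algebra with the single link $(K_i,|P_i|)$. So every algebra in the list is stably equivalent to $S_n(c,R)$, by Lemmas \ref{chain} and \ref{uni} and Theorem \ref{main1}(1).

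Conversely, let $\Gamma$ be stably equivalent to $S_n(c,R)$. By Theorem \ref{main2} and Lemma \ref{chain}(2), $\Gamma$ is Morita equivalent to $\Gamma_0\times\Gamma_1\times\End_B(N)$. Here $\Gamma_0$ is semisimple, $\Gamma_1$ is a product of chain algebras, and $N$ is a generator over a basic self-injective algebra $B$ whose blocks have Loewy length at least $3$. Replace $\Gamma_1$ as in Lemma \ref{chain}(3) and apply Theorem \ref{main1}(1). We obtain a stable equivalence, matching the generators, between
$$\prod_iU_i\qquad\text{and}\qquad B\times\prod_{(\Delta,l)}\Delta[t]/(t^2),$$
where the last product runs over the links of $\Gamma_1$.

By Lemma \ref{blocks}, each block on either side has a connected stable category, so the equivalence matches the blocks. Those with a single non-projective indecomposable module give condition (2). Each $U_i$ with $n_i\ge3$ is matched with a block $V_i$ of $B$. Lemma \ref{uni} applies to this pair and gives (3). It remains to prove (4). Put $J=\rad V_i$.

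If $n_i\ge4$, then $V_i/J^2\simeq R[x]/(f_i^2)$. Lift $x$ to $b\in V_i$. A subalgebra that maps onto $V_i/J^2$ is all of $V_i$, so $V_i=R[b]$. Since $f_i(b)\in J$, the algebra $V_i$ is a quotient of $U_i$. The dimensions agree, so $V_i\simeq U_i$.

If $n_i=3$, then Lemma \ref{uni} gives the conditions stated in (4). Suppose that $f_i$ is separable. By Wedderburn's principal theorem, $K_i$ lifts to a subalgebra of $V_i$. As $K_i\otimes_RK_i$ is semisimple, $J=L\oplus J^2$ as $K_i$-bimodules. The elements of $L\simeq J/J^2$ commute with $K_i$. Hence $V_i\simeq K_i[t]/(t^3)$. The same argument applies to $U_i$, so $V_i\simeq U_i$. \qed

\begin{Rem}\label{recover}
(1) Let $f$ be irreducible and inseparable, and let $K=R[x]/(f)$. Then $V=K[t]/(t^3)$ satisfies condition (4). It is not generated by one element over $R$, because the module of differentials $\Omega_{V/R}$ needs two generators. So $V$ is not the center of any block of a centralizer matrix algebra, and the exception gives new algebras. This also shows that the coefficient field of $R[x]/(f^3)$ cannot be chosen to contain $R$, contrary to a remark in \cite[Section 2.4]{LX}. The main theorem of that paper is not affected, as (2) shows.

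(2) Every algebra in Theorem \ref{main3} has $\sum_i|P_i|$ non-projective simple modules. This is \cite[Theorem 1.1(2)]{LX}. To deduce \cite[Theorem 1.1(1)]{LX}, one needs in addition that, for irreducible $f$ and $g$, an isomorphism $R[x]/(g)\simeq R[x]/(f)=K$ implies $R[x]/(g^m)\simeq R[x]/(f^m)$. In the separable case, both algebras are $K[t]/(t^m)$. Otherwise, let $x\mapsto u(x)$ be the given isomorphism. Then $du$ generates $\Omega_{K/R}=K\,dx\neq0$, so $u'$ is a unit modulo $f$. The induced map $R[x]/(g^m)\to R[x]/(f^m)$ is thus unramified and bijective on residue fields. So it is surjective, and it is bijective by dimension.
\end{Rem}

\subsection{Derived equivalences: Proof of Corollary \ref{lift}}

Let $F$ be a stable equivalence from $\End_A(M)$ to an algebra $\Gamma$ without simple blocks. By Theorems \ref{main2} and \ref{main1}, $\Gamma=\End_B(N)$ is a Morita algebra and $F\simeq\widetilde G$ for a stable equivalence $G$ from $A$ to $B$. The algebra $B$ is representation-finite. Its blocks have Loewy length at least $3$, since by Lemma \ref{blocks} no indecomposable object of $\smod A$ is isolated. Every stable equivalence between such self-injective algebras over an algebraically closed field is of Morita type \cite{As,LL}. So $G\simeq-\otimes_AT$ for a bimodule $T$ defining a stable equivalence of Morita type, and we may take $N=M\otimes_AT$.

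By \cite{LiuXi}, or \cite[Theorem 1.1 and its proof]{CPX}, there is a stable equivalence of Morita type from $\End_A(M)$ to $\Gamma$ whose tensor functor sends $\Hom_A(M,M')$ to $\Hom_B(N,M'\otimes_AT)$, naturally in $M'\in\add M$. The exact functor $-\otimes_AT$ preserves the factorizations used in Proposition \ref{equiv}. Hence this equivalence is $\widetilde G$.

Finally, over an algebraically closed field, a stable equivalence of Morita type between algebras without simple blocks lifts to a derived equivalence if one of them has a representation-finite Frobenius part \cite[Theorem 1.1]{HX}. \qed

\subsection{Self-injectivity cannot be dropped}

\begin{Prop}\label{sharp}
Let $p$ be an odd prime. There are Artin $\mathbb Z/(p^3)$-algebras $A$ and $B$ without nodes and simple blocks, an equivalence $G:\smod A\to\smod B$, and generator-cogenerators $W$ and $W'$ with $G(\add W)=\add W'$, such that $\End_A(W)$ and $\End_B(W')$ are not stably equivalent.
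\end{Prop}

\begin{proof}
Put $U=\mathbb Z[\pi]/(\pi^2-p,\pi^5)$, $V=U\oplus U/(\pi^3)$, $A=\End_U(V)$ and $B=S_8(J_5(0)\oplus J_3(0),\mathbb F_p)$. Since $U/(\pi^2)\simeq\mathbb F_p[t]/(t^2)$, Lemma \ref{uni} and Theorem \ref{main1} give a stable equivalence $G$ from $A$ to $B$. A node is a non-projective simple module $S$ such that $\tau^{-1}S$ has type $0$. So neither algebra has nodes, by Step 3 of Section \ref{closure}. Put
$$W=A\oplus DA\oplus G^{-1}(DB),\qquad W'=B\oplus G(W).$$
The algebra $\End_B(W')$ is annihilated by $p$. We show that $\smod\End_A(W)$ is not. By (F3), it suffices to find an $A$-linear map $f:A\to DA$ such that $pf\ne fgf$ for all $g:DA\to A$.

Take $D=\Hom_U(-,U)$. Then $DA\simeq V\otimes_UDV$, where $v\otimes\lambda$ is the functional $a\mapsto\lambda(av)$. Since $\Hom_A(DV,A)\simeq V$, every $A$-linear map $g:DA\to A$ has the form $v\otimes\lambda\mapsto h(v)\lambda(-)$ for some $h\in A$. Define $\alpha:V\to U^2$ and $\beta:U^2\to V$ by
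$$\alpha=\begin{pmatrix}1&0\\0&\pi^2\end{pmatrix},\qquad\beta=\begin{pmatrix}\pi^2&\pi\\-\pi&1\end{pmatrix}.$$
As the second row of a map to $V$ is read modulo $\pi^3$, we have
$$\alpha\beta=\begin{pmatrix}\pi^2&\pi\\-\pi^3&\pi^2\end{pmatrix},\qquad\beta\alpha\beta=\begin{pmatrix}0&2\pi^3\\0&0\end{pmatrix}.$$
Let $\varphi\in DA$ be given by $\varphi(a)=\tr(\alpha a\beta)$, and put $f(a)=\varphi a$. Then $g(\varphi)=h\beta\alpha$. The value of the functional $(fgf)(1)$ at $1$ is therefore
$$\tr(\alpha h\beta\alpha\beta)=2\pi^3\cdot\pi^2h_{21}=0 .$$
The value of $(pf)(1)$ at $1$ is $p\tr(\alpha\beta)=2\pi^4\ne0$.
\end{proof}

\subsection{Principal ideal domains: Proof of Theorem \ref{pid}}\label{pidsec}

Modules of finite length have no non-zero maps to projective $\Lambda$-modules. So they form a full subcategory $\cF$ of $\smod\Lambda$, and idempotents split in $\cF$. We recognize $\cF$ by almost split morphisms, as Dugas and Mart\'inez-Villa \cite{DM} did for graded algebras. Recall that $u:X\to Y$ is \emph{left almost split} if it is not a section and every non-section starting at $X$ factors through it.

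First let $X\in\cF$ be indecomposable. We use Auslander's construction. Put $D=\Hom_R(-,\operatorname{Frac}(R)/R)$, and choose $0\ne\lambda\in D\End(X)$ vanishing on $\rad\End(X)$. Consider the morphism of functors on $\md\Lambda$
$$\Hom(X,-)\longrightarrow D\Hom(-,X)\simeq-\otimes_\Lambda DX,\qquad f\longmapsto(g\mapsto\lambda(gf)).$$
Its kernel consists of the non-sections. Both functors are finitely presented and $\md\Lambda$ is abelian, so the kernel is finitely generated. A generator $u:X\to Y$ is left almost split in $\md\Lambda$. Since $\sEnd(X)=\End(X)$, it is also left almost split in $\smod\Lambda$.

Conversely, let $u:X\to Y$ be left almost split in $\smod\Lambda$, and suppose that $X$ is not isomorphic there to an object of $\cF$. Then no morphism from $X$ to an object of $\cF$ is a section. After adding to $u$ a left approximation of $X$ by projective modules, every map from $X$ to a module of finite length factors through $u$ in $\md\Lambda$. So
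$$\Hom(Y,X/\pi^kX)\longrightarrow\Hom(X,X/\pi^kX)$$
is surjective for every prime $\pi\in R$ and every $k$. These modules have finite length, so the map remains surjective in the inverse limit over $k$. Thus $\Hom(Y,X)\to\End(X)$ is surjective after completion at every prime, and hence is surjective. So $u$ is a section, a contradiction.

It follows that a stable equivalence restricts to an $R$-linear equivalence between the categories of modules of finite length. The objects annihilated by $r$ form $\md\Lambda/r\Lambda$ and $\md\Gamma/r\Gamma$. This proves the first assertion.

Let $c$ be a nilpotent Jordan matrix, $\pi$ a prime and $k=R/(\pi)$. The usual basis of the centralizer shows that $S_n(c,R)\otimes_Rk\simeq S_n(c,k)$. The indecomposable projective $S_n(c,k)$-modules have endomorphism algebras $k[x]/(x^a)$, where $a$ runs through the block sizes of $c$. So the set of block sizes is an invariant of stable equivalence. Conversely, this set determines $S_n(c,R)$ up to Morita equivalence. \qed

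\medskip
We close with two questions that are left open here.

\medskip
\textbf{Problem 1.} Is there an example as in Proposition \ref{sharp} with algebras over a field, in particular over an algebraically closed field?

\textbf{Problem 2.} Over a principal ideal domain, classify the algebras $S_n(c,R)$ up to stable equivalence for arbitrary matrices $c$.

\end{document}
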